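\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\MHS}{\mathbf{MHS}_{\mathbb{Q}}}
\newcommand{\bX}{\prescript{{\bm b}}{}\!X}

\begin{document}

\title{Bilinear geometry of planar two-loop graph hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doran, Harder and Vanhove that the
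cohomology of a planar two-loop Feynman graph hypersurface is built from Tate
Hodge structures and hyperelliptic curves. The second Symanzik polynomial of a
graph of type $(a,1,c)$ becomes a bilinear form when the variables of its two
outer chains are lifted to paraboloids, and two linear eliminations then lead
to pencils of quadrics. The argument holds for all masses and momenta. It also
bounds the genus of the curves by $\lceil \min(a,c)/2\rceil$, which recovers
the known elliptic cases and confirms an expectation of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

This paper gives an elementary explanation of the hyperelliptic curves that
occur in planar two-loop Feynman integrals.

\begin{defn}
For $a,c\geq 1$, the graph $\Gamma$ of type $(a,1,c)$ consists of two vertices
joined by three chains of edges, of lengths $a$, $1$ and $c$. Every edge $e$
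carries a variable $x_e$ and a mass $m_e$. Every vertex carries a momentum in
$\CC^D$, and these momenta sum to zero.
\end{defn}

The Symanzik polynomials $\mathbf U$ and $\mathbf F$ of $\Gamma$ are given by
\begin{equation}\label{e:symanzik}
\mathbf U=\sum_{\mathsf T}\prod_{e\notin\mathsf T}x_e,\qquad
\mathbf V=\sum_{\mathsf F}s_{\mathsf F}\prod_{e\notin\mathsf F}x_e,\qquad
\mathbf F=\mathbf U\sum_e m_e^2x_e-\mathbf V .
\end{equation}
Here $\mathsf T$ runs over spanning trees, $\mathsf F$ runs over spanning
forests with two components, and $s_{\mathsf F}$ is the scalar product of the
total momenta of the two components. The \emph{graph hypersurface} is the cubic
\[
X=X_{(a,1,c);D}=V(\mathbf F)\subseteq\PP^{a+c}.
\]
The Feynman integrand is $\mathbf U^{a+c+1-3D/2}/\mathbf F^{a+c+1-D}$ times the
standard projective volume form. For even $D$ with $3D/2\le a+c$, its poles lie
on $X$. By work of Bloch--Esnault--Kreimer~\cite{BEK} and Brown~\cite{Brown},
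the massive integral is then a period of a relative cohomology group of the
complement of $X$ in a blow-up $\PP_\Gamma$ of $\PP^{a+c}$. We recall this
group in Section~\ref{s:relative}. The problem is to identify the pieces from
which it, and the cohomology of $X$ itself, are made.

\subsection{Main results}

\begin{defn}\label{d:cat}
For $g\ge0$, let $\MHS^{g}$ be the smallest full subcategory of rational mixed
Hodge structures that is closed under subobjects, quotients and extensions, and
contains all Tate twists of $\QQ$ and of $\HH^1(C;\QQ)$, for $C$ a smooth
projective double cover of $\PP^1$ of genus at most $g$. Put
$\MHS^{\mathrm{ell}}=\MHS^1$ and $\MHS^{\mathrm{hyp}}=\bigcup_g\MHS^g$.
\end{defn}

The last two are the categories used by Doran, Harder and
Vanhove~\cite{DHV}. Their definition mentions only extensions. We have made
explicit the Tate objects and the closure under subquotients, on which their
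arguments rely as well (see \cite[Lemma~2.5]{DHV}).

\begin{theorem*}[Theorem~\ref{t:main}]
Let $g=\lceil\min(a,c)/2\rceil$. For every $D$, all complex masses and momenta,
and every $i$,
\[
\HH^i(X_{(a,1,c);D};\QQ)\in\MHS^{g}\subseteq\MHS^{\mathrm{hyp}}.
\]
\end{theorem*}

\begin{theorem*}[Theorem~\ref{t:relative}]
The relative cohomology groups attached to $X_{(a,1,c);D}$ by
Bloch--Esnault--Kreimer and Brown lie in the same category $\MHS^g$.
\end{theorem*}

With $\MHS^{\mathrm{hyp}}$ in place of $\MHS^g$, these are the main theorem
of~\cite{DHV} and its relative form (Theorems~5.1 and~5.9 there). When
$\min(a,c)\le2$ we have $g=1$, which gives the elliptic statements proved
separately in \cite[Theorems~6.5 and~7.2]{DHV}. The genus bound
in~\cite{DHV} is $(a+c)/2$, and \cite[Remark~5.11]{DHV} predicts that a bound
in terms of $\min(a,c)$ exists.

The proof rests on one observation. Let $x$ and $y$ be the variables of the two
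outer chains, and fix the variable of the middle edge. There are quadratic
forms $\mathbf A$ and $\mathbf B$ such that $\mathbf F$ is \emph{bilinear} in
the vectors
\[
(1,x,\mathbf A(x))\qquad\text{and}\qquad(1,y,\mathbf B(y)).
\]
Each of these vectors moves on a quadric, so we have to study a system
$q_1(\xi)=q_2(\eta)=\beta(\xi,\eta)=0$ with $\beta$ bilinear. Up to Tate
pieces, this system can be traded for the single equation
$\beta+sq_1+tq_2=0$. Rescaling $\xi$ makes $s$ equal to $0$ or $1$. What
remains is a pencil of quadrics in $t$, and the square root of its discriminant
is the hyperelliptic curve.

\subsection{Relation with work of Doran--Harder--Vanhove and others}

The only earlier proof we know is that of~\cite{DHV}; the result is reviewed
in~\cite{Vanhove}. That proof first computes the cohomology of quadric
fibrations from their local monodromy and a Leray spectral sequence. It then
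treats cubics containing a linear subspace of codimension one by blowing up.
Finally, it carries $X$ to such a cubic by a Cremona transformation and
examines five loci that the transformation adds or removes
\cite[Sections~4.2, 4.4 and~5.1]{DHV}. Our proof of Theorem~\ref{t:main} has no
Cremona transformation, blow-up, local system or spectral sequence. It shares
with~\cite{DHV} the use of compactly supported cohomology, and the fact that
the curves come from families of quadrics over a line. A different route to
intersections of two quadrics, through a quartic discriminant, is suggested but
not carried out in \cite[Remark~6.4]{DHV}.

The other ingredients have the following sources. The
expression~\eqref{e:normal} for $\mathbf F$ is due to
Bloch~\cite[Appendix~A]{Bloch}, who used it to resolve the singularities of the
double box hypersurface. The lift to a paraboloid is the classical
stereographic parametrisation of a quadric, known in momentum space as the
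embedding formalism. Lemma~\ref{l:rules}(3) is an affine form of the Cayley
trick, and of the elimination step used by Stembridge~\cite{Stembridge} to
count points on graph hypersurfaces. The curve attached to a smooth
intersection of two quadrics goes back to Weil~\cite{Weil} and
Reid~\cite{Reid}. We need arbitrary singular intersections, so we give a direct
proof. It adjoins square roots of the coefficients of a diagonal form, in the
spirit of Terasoma~\cite{Terasoma}. For a classification of two-loop geometries
in four dimensions by maximal cuts, see~\cite{Spectrum}.

\subsection{Organisation}

Section~\ref{s:background} collects formal properties of compactly supported
cohomology. Section~\ref{s:general} treats quadrics and bilinear forms, with no
reference to graphs. Section~\ref{s:graphs} deduces the two theorems. No result
of~\cite{DHV} is used.

\section{Hodge-theoretic background}\label{s:background}

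Varieties are complex and quasi-projective, and may be reducible or singular.
Cohomology has rational coefficients. In this section and the next, $V(\cdot)$
denotes an \emph{affine} zero locus. The groups $\HH^i_c(W)$ carry natural
mixed Hodge structures, and the following hold in the category of mixed Hodge
structures~\cite{Deligne,PS}.
\begin{itemize}
\item For $Z\subseteq W$ closed, the sequence
$\cdots\to\HH^i_c(W-Z)\to\HH^i_c(W)\to\HH^i_c(Z)\to\cdots$ is exact.
\item $\HH^*_c(W\times T)=\HH^*_c(W)\otimes\HH^*_c(T)$.
\item $\HH^*_c(W/G)=\HH^*_c(W)^G$ for a finite group $G$ acting on $W$.
\end{itemize}

\begin{defn}
A variety $W$ has \emph{type $g$} if $\HH^i_c(W)\in\MHS^g$ for all $i$.
\end{defn}

Type $0$ means that these groups are mixed Tate, and it implies type $g$ for
every $g$. Affine spaces and tori have type $0$.

\begin{lemma}\label{l:rules}
\leavevmode
\begin{enumerate}
\item Let $Z\subseteq W$ be closed. If two of $W$, $Z$, $W-Z$ have type $g$,
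then so does the third. If $W$ and all intersections of one or more of the
closed subsets $Z_1,\dots,Z_k$ have type $g$, then so does $W-\bigcup Z_i$.
\item Let $T\neq\emptyset$ have type $0$. Then $W\times T$ has type $g$ if and
only if $W$ does.
\item Let $f,h$ be regular functions on $W$, and suppose that $W-V(h)$ has
type $g$. Then $V(f,h)\subseteq W$ has type $g$ if and only if
$V(f+th)\subseteq\Aff^1_t\times W$ does.
\item For a quadratic form $q$ on $\CC^n$, both $V(q)$ and $\CC^n-V(q)$ have
type $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the long exact sequence, and induction on $k$.

(2) The group $\HH^*_c(T)$ is nonzero and mixed Tate. Hence
$\HH^*_c(W\times T)$ is an iterated extension of one or more Tate twists of
$\HH^*_c(W)$.

(3) The open part of $V(f+th)$ where $h\ne0$ is the graph of $t=-f/h$ over
$W-V(h)$. The rest is $\Aff^1\times V(f,h)$.

(4) If $q$ has rank at most $1$, then $V(q)$ is a linear space. Otherwise
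$q=w_1w_2+q'(w_3,\dots,w_n)$ in suitable coordinates. Apply (3) with $t=w_1$,
$h=w_2$, $f=q'$, and use induction on $n$.
\end{proof}

\section{General computations with quadrics}\label{s:general}

\subsection{Cohomology of intersections of two quadrics}

\begin{lemma}\label{l:two}
Let $q,q'$ be any quadratic forms on $\CC^n$ with
$\operatorname{rank}q'\le2g+2$. Then $V(q,q')$ has type $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rules}(3) and (4), it suffices to treat the pencil
$\mathcal Q=V(q+tq')\subseteq\Aff^1\times\CC^n$. Its fibres have type $0$, so
we may restrict it to any nonempty open set $S\subseteq\Aff^1$. Let $r$ be the
rank of $q+tq'$ over $\CC(t)$. We may assume $r\geq1$, since otherwise
$q=q'=0$. Diagonalising over $\CC(t)$ and shrinking $S$, we obtain
\[
\mathcal Q_S\cong V\bigl(d_1(t)w_1^2+\dots+d_r(t)w_r^2\bigr)
\subseteq S\times\CC^n
\]
with each $d_i$ regular and invertible on $S$.

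This family becomes constant once we take square roots of the $d_i$. Put
\[
\widetilde S=\{(t,\tau)\in S\times\CC^r:\tau_i^2=d_i(t)\text{ for all }i\},
\qquad K=V(w_1^2+\dots+w_r^2)\subseteq\CC^n .
\]
The group $G=\{\pm1\}^r$ acts on both by sign changes, and the map
\[
(t,\tau,w)\longmapsto(t,\,w_1/\tau_1,\dots,w_r/\tau_r,\,w_{r+1},\dots,w_n)
\]
identifies $(\widetilde S\times K)/G$ with $\mathcal Q_S$. The subgroup $G^+$
of even sign changes lies in the connected group $\mathrm{SO}_r(\CC)$, which
acts on $K$. So $G^+$ acts trivially on $\HH^*_c(K)$, and
\[
\HH^*_c(\mathcal Q_S)=\bigl(\HH^*_c(\widetilde S)\otimes\HH^*_c(K)\bigr)^G
\subseteq\HH^*_c(\widetilde S/G^+)\otimes\HH^*_c(K).
\]

As $K$ has type $0$, it remains to see that $\widetilde S/G^+$ has type $g$.
This is the smooth curve $\theta^2=d_1(t)\cdots d_r(t)$ over $S$. Choose $r$
standard basis vectors that give a basis of $\CC(t)^n$ modulo the radical of
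$q+tq'$, and let $\delta(t)$ be their Gram determinant. Then $\delta$ equals
$d_1\cdots d_r$ up to a square in $\CC(t)^\times$. It is a minor of the matrix
of $q+tq'$, hence a polynomial of degree at most
$\operatorname{rank}q'\le2g+2$. Therefore $\widetilde S/G^+$ is the complement
of finitely many points, either in a double cover of $\PP^1$ of genus at most
$g$ or in two copies of $\PP^1$.
\end{proof}

\subsection{Cohomology of bilinear sections of two quadrics}

\begin{proposition}\label{p:bilinear}
Let $q_1(\xi)$ and $q_2(\eta)$ be any quadratic forms on $\CC^{n_1}$ and
$\CC^{n_2}$, with $n_2\le2g+2$, and let $\beta(\xi,\eta)$ be any bilinear form.
Then $V(q_1,q_2,\beta)\subseteq\CC^{n_1}\times\CC^{n_2}$ has type $g$.
\end{proposition}

\begin{proof}
Let $W=\CC^{n_1}\times V(q_2)$. Then $W-V(q_1)$ is a product of two varieties
of type $0$. By Lemma~\ref{l:rules}(3), it suffices to treat
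\[
V(\beta+sq_1,\,q_2)\subseteq\Aff^1_s\times\CC^{n_1}\times\CC^{n_2}.
\]
The part $s=0$ is $V(\beta,q_2)$. The map
$(s,\xi,\eta)\mapsto(s,s\xi,\eta)$ identifies the part $s\ne0$ with
$\Gm\times V(\beta+q_1,q_2)$, because
$\beta(s\xi,\eta)+q_1(s\xi)=s\bigl(\beta(\xi,\eta)+sq_1(\xi)\bigr)$. Both parts
have type $g$ by Lemma~\ref{l:two}, applied with $q'=q_2$.
\end{proof}

\begin{defn}
A polynomial $f(x,y)$ on $\CC^k\times\CC^l$ is \emph{admissible} if
\[
f(x,y)=\beta\bigl((1,x,A(x)),\,(1,y,B(y))\bigr)
\]
for a bilinear form $\beta$ on $\CC^{k+2}\times\CC^{l+2}$ and polynomials $A,B$
of degree at most $2$. Equivalently, $f$ is a linear combination of products
$\varphi\psi$ with $\varphi\in\{1,x_1,\dots,x_k,A\}$ and
$\psi\in\{1,y_1,\dots,y_l,B\}$.
\end{defn}

An admissible polynomial stays admissible when some of its variables are set
equal to constants.

\begin{proposition}\label{p:admissible}
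If $f$ is admissible and $l\le2g$, then $V(f)\subseteq\CC^k\times\CC^l$ has
type $g$.
\end{proposition}

\begin{proof}
Define quadratic forms on $\CC^{k+2}$ and $\CC^{l+2}$ by
\[
q_1(\xi)=\xi_0\xi_{k+1}-\xi_0^2A(\xi_1/\xi_0,\dots,\xi_k/\xi_0),\qquad
q_2(\eta)=\eta_0\eta_{l+1}-\eta_0^2B(\eta_1/\eta_0,\dots,\eta_l/\eta_0),
\]
and let $Z=V(q_1,q_2,\beta)$. The zeros of $q_1$ with $\xi_0\ne0$ are exactly
the vectors $\xi_0\cdot(1,x,A(x))$, and likewise for $q_2$. Hence
\[
Z-V(\xi_0\eta_0)\cong\Gm^2\times V(f).
\]
Proposition~\ref{p:bilinear} applies to $Z$. By restricting the three forms, it
also applies to $Z\cap V(\xi_0)$, $Z\cap V(\eta_0)$ and
$Z\cap V(\xi_0,\eta_0)$. Now use Lemma~\ref{l:rules}(1) and~(2).
\end{proof}

\section{Hyperelliptic motives for $(a,1,c)$ graphs}\label{s:graphs}

Throughout this section $g=\lceil\min(a,c)/2\rceil$. Exchanging the outer
chains if necessary, we assume $a\le c$, so that $a\le2g$. The variables on the
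three chains are $y=(y_1,\dots,y_a)$, $z$ and $x=(x_1,\dots,x_c)$.

\subsection{The graph hypersurface}

\begin{theorem}\label{t:main}
For every $D$ and all complex masses and momenta, every cohomology group of
$X_{(a,1,c);D}$ lies in $\MHS^g$, and in particular in $\MHS^{\mathrm{hyp}}$.
\end{theorem}

We first write out $\mathbf F$. Put $\sigma=\sum x_i$ and $\rho=\sum y_j$. A
spanning tree omits two edges on different chains, so
\[
\mathbf U=z\sigma+z\rho+\sigma\rho
=(z+\rho)\sigma+z\rho=(z+\sigma)\rho+z\sigma .
\]
A spanning forest with two components omits either one edge of each chain, or
two edges of one chain and a third edge elsewhere. In the second case the
partition of the vertices, and hence $s_{\mathsf F}$, does not depend on the
third edge. Therefore
\[
\mathbf V=(z+\rho)P(x)+(z+\sigma)Q(y)+zR(x,y),
\]
with $P,Q$ quadratic forms and $R$ a bilinear form. Write
$\sum_e m_e^2x_e=\mu(x)+\nu(y)+m^2z$ with $\mu,\nu$ linear forms.
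Then~\eqref{e:symanzik} gives
\begin{equation}\label{e:normal}
\mathbf F=(z+\rho)\,\mathbf A(x)+(z+\sigma)\,\mathbf B(y)
+z\,\bigl(\rho\mu+\sigma\nu-R+m^2\mathbf U\bigr),
\end{equation}
where $\mathbf A=\sigma\mu-P$ and $\mathbf B=\rho\nu-Q$. The last bracket has
degree at most one in $x$ and at most one in $y$. Thus $\mathbf F$ is a linear
combination of the products
\begin{equation}\label{e:products}
z^n\varphi\psi,\qquad n\geq 0,\quad\varphi\in\{1,x_1,\dots,x_c,\mathbf A\},
\quad\psi\in\{1,y_1,\dots,y_a,\mathbf B\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Order the coordinates so that $z$ comes first, and stratify $\PP^{a+c}$ by the
standard affine cells, on which the first nonzero coordinate equals $1$. On
each cell $z$ is a constant, $0$ or $1$. By~\eqref{e:products}, the restriction
of $\mathbf F$ to the cell is admissible, and it has at most $a\le 2g$
variables $y_j$. By Proposition~\ref{p:admissible}, $X$ meets each cell in a
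variety of type $g$. So $X$ has type $g$ by Lemma~\ref{l:rules}(1). Since $X$
is projective, $\HH^*(X)=\HH^*_c(X)$.
\end{proof}

\begin{remark}
The curves in the proof are explicit: they are given by $\theta^2=\delta(t)$,
with $\delta$ a principal minor of $\beta+q_1+tq_2$ or of $\beta+tq_2$. For the
double box $(3,1,3)$ the bound is $g=2$, which is the genus found for $D\ge6$
in \cite[Theorem~5.12]{DHV}. For $(2n-1,1,2n-1)$ it is $g=n$, in agreement with
the computations reported in \cite[Remark~5.6]{DHV}. We do not prove that the
bound is attained in general.
\end{remark}

\subsection{The relative cohomology}\label{s:relative}

The linear subspaces $V(y,z)$, $V(x,z)$ and $V(x,y)$ of $\PP^{a+c}$ are
pairwise disjoint. By definition~\cite{BEK,Brown}, $\PP_\Gamma$ is the blow-up
of $\PP^{a+c}$ along them. It is a smooth toric variety, and its toric boundary
$B_\Gamma$ is the preimage of the coordinate hyperplanes. Let $\bX$ be the
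strict transform of $X$.

\begin{theorem}\label{t:relative}
For every $D$, all complex masses and momenta, and every $i$,
\[
\HH^i\bigl(\PP_\Gamma-\bX,\;B_\Gamma-(B_\Gamma\cap\bX);\QQ\bigr)\in\MHS^g .
\]
\end{theorem}

\begin{proof}
We may assume $\mathbf F\ne0$. Away from the exceptional divisors, $\bX$ is cut
out by $\mathbf F$. The exceptional divisors are
\[
\PP^{c-1}_x\times\PP^{a}_{y,z},\qquad
\PP^{a-1}_y\times\PP^{c}_{x,z},\qquad
\PP^0_z\times\PP^{a+c-1}_{x,y}.
\]
On each of them, $\bX$ is cut out by the part of $\mathbf F$ of lowest degree
in the coordinates of the second factor. Each product in~\eqref{e:products} is
homogeneous in $x$, in $y$ and in $z$, so this part is again a linear
combination of such products.

Let $O$ be a torus orbit of $\PP_\Gamma$. It is the locus, in $\PP^{a+c}$ or in
one of these divisors, where certain coordinates vanish and the others do not.
In each projective factor, normalise one nonvanishing coordinate to $1$,
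choosing $z$ whenever possible. Then $z$ is constant on $O$, and $O\cap\bX$ is
the complement of the coordinate hyperplanes in $V(f)$ for an admissible $f$.
Proposition~\ref{p:admissible} applies to $f$ and to its restrictions to all
coordinate subspaces. By Lemma~\ref{l:rules}(1), $O\cap\bX$ has type $g$, and
hence so does $O-\bX$.

Put $M=\PP_\Gamma-\bX$. For a set $I$ of components of $B_\Gamma$, let $M_I$ be
their intersection with $M$, where $M_\emptyset=M$. Each $M_I$ is smooth and is
stratified by sets $O-\bX$, so it has type $g$. The category $\MHS^g$ is stable
under duals and Tate twists, because $\HH^1(C)^\vee\cong\HH^1(C)(1)$.
Poincar\'e duality $\HH^q(M_I)\cong\HH_c^{2d-q}(M_I)^\vee(-d)$, with
$d=\dim M_I$, therefore gives $\HH^q(M_I)\in\MHS^g$. The theorem follows from
the standard spectral sequence of mixed Hodge structures
\[
E_1^{p,q}=\bigoplus_{|I|=p}\HH^q(M_I)\ \Longrightarrow\
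\HH^{p+q}(M,\,M\cap B_\Gamma).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Spectrum}
P.~Bargie{\l}a, H.~Frellesvig, R.~Marzucca, R.~Morales, F.~Seefeld, M.~Wilhelm
and T.-Z.~Yang, \emph{The spectrum of Feynman-integral geometries at two
loops}, JHEP \textbf{05} (2026), 057; arXiv:2512.13794.

\bibitem{Bloch}
S.~Bloch, \emph{Double box motive}, SIGMA \textbf{17} (2021), 048;
arXiv:2105.06132.

\bibitem{BEK}
S.~Bloch, H.~Esnault and D.~Kreimer, \emph{On motives associated to graph
polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.

\bibitem{Brown}
F.~Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois
group}, Commun. Number Theory Phys. \textbf{11} (2017), 453--556.

\bibitem{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44}
(1974), 5--77.

\bibitem{DHV}
C.~F.~Doran, A.~Harder and P.~Vanhove, with an appendix by E.~Pichon-Pharabod,
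\emph{Motivic geometry of two-loop Feynman integrals}, Q. J. Math. \textbf{75}
(2024), 901--967; arXiv:2302.14840. Statement numbers refer to the arXiv
version of February 2023.

\bibitem{PS}
C.~A.~M.~Peters and J.~H.~M.~Steenbrink, \emph{Mixed Hodge structures},
Ergeb. Math. Grenzgeb. (3), vol.~52, Springer, 2008.

\bibitem{Reid}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D.
thesis, University of Cambridge, 1972.

\bibitem{Stembridge}
J.~R.~Stembridge, \emph{Counting points on varieties over finite fields related
to a conjecture of Kontsevich}, Ann. Comb. \textbf{2} (1998), 365--385.

\bibitem{Terasoma}
T.~Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and
the quadric case}, Japan. J. Math. \textbf{14} (1988), 309--384.

\bibitem{Vanhove}
P.~Vanhove, \emph{Picard--Fuchs equations of twisted differential forms
associated to Feynman integrals}, arXiv:2604.09129.

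\bibitem{Weil}
A.~Weil, \emph{Footnote to a recent paper}, Amer. J. Math. \textbf{76} (1954),
347--350.

\end{thebibliography}

\end{document}
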